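\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\ic}{\mathcal{I}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\xc}{\mathcal{X}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}

\begin{document}

\title[The Noether-Lefschetz Theorem with base locus]
{A short proof of the Noether-Lefschetz Theorem with base locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a smooth complex projective variety of dimension
$2r+1\geq 3$, and let $X\subset Y$ be a very general smooth
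hypersurface of large degree through a fixed closed subscheme $Z$.
Di Gennaro and Franco determined the group of homology classes of
algebraic $r$-cycles on $X$. We give a short and elementary proof
of their theorem, including its integral part and with the same
bound on the degree.
\end{abstract}

\maketitle

\section{Introduction}

On a very general surface of degree at least $4$ in $\Ps^3$, every
curve is homologous to a multiple of the plane section. This is the
Noether-Lefschetz Theorem. Its usual proof has a rational step,
based on the irreducibility of the monodromy action on the
vanishing cohomology, and an integral step, in which the Lefschetz
Hyperplane Theorem removes the denominators.

For any smooth complex projective variety $X$, write $NS_i(X;\bZ)$
for the subgroup of $H_{2i}(X;\bZ)\cong H^{2\dim X-2i}(X;\bZ)$
formed by the classes of algebraic $i$-cycles, and put
$NS_i(X;\bQ):=NS_i(X;\bZ)\otimes\bQ$. Moishezon \cite{Mo} extended
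the rational step to these groups, for very general hypersurfaces
$X$ in an arbitrary smooth projective variety $Y$.

Both steps become harder when $X$ is required to contain a
subscheme $Z$. Surfaces in $\Ps^3$ were studied by Lopez \cite{Lo}
and by Brevik and Nollet \cite{BN}. In any dimension, the relevant
irreducibility statement was proved by Voisin for smooth $Z$ (see
\cite{OS}, 1.6), by Otwinowska and Saito \cite{OS} for arbitrary
$Z$ under a mild extra hypothesis, and by Di Gennaro and Franco
\cite{DF1} in general. The last two authors then obtained the
integral statement, first when $Y$ is a complete intersection
\cite{DF2}, and next for every $Y$ \cite{DF3}.

Our aim is to give a simpler proof of the main theorem of
\cite{DF3}. The data are a smooth irreducible complex projective
variety $Y\subseteq\Ps^N$ with $\dim Y=m+1=2r+1\geq 3$, a closed
subscheme $Z\subset Y$, and an integer $\delta\geq 1$ for which
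$\ic_{Z,Y}(\delta)$ is globally generated. One supposes that $Z$
lies on smooth hypersurfaces of all large degrees. As in
\cite{DF3}, we use this hypothesis through its Bertini-type
consequences (\cite{OS}, Theorems 1.2 and 1.4): the general member
of $|H^0(Y,\ic_{Z,Y}(d))|$ is smooth for every $d\geq\delta$, and
the locus where $Z$ has embedding dimension $j$ has dimension at
most $m-j$. In particular $\dim Z\leq r$, and the scheme $Z$ is
smooth at the general point of each of its $r$-dimensional
irreducible components $Z_1,\dots,Z_\rho$ (possibly $\rho=0$).

For a smooth hypersurface $X\supseteq Z$, let
$H^m(X;\bZ)_Z\subseteq H^m(X;\bZ)$ and
$H^m(X;\bQ)_Z\subseteq H^m(X;\bQ)$ be the spans of the classes
$[Z_i]$. We regard $H^m(Y;\bZ)$ as a subgroup of $H^m(X;\bZ)$ by
restriction. The vanishing cohomology of $X$ is the sub-Hodge
structure $H^m(Y;\bQ)^{\perp}$ of $H^m(X;\bQ)$.

\begin{theorem}[\cite{DF3}, Theorem 1.1]\label{main}
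Fix $d\geq\delta+1$, and let $X$ be a very general member of
$|H^0(Y,\ic_{Z,Y}(d))|$. If the vanishing cohomology of $X$ is not
purely of type $(r,r)$, then:

\smallskip
(a) the group $H^m(X;\bZ)_Z$ is free of rank $\rho$;

\smallskip
(b) $NS_r(X;\bZ)=\left[NS_r(X;\bZ)\cap H^m(Y;\bZ)\right]\oplus
H^m(X;\bZ)_Z$;

\smallskip
(c) $NS_r(X;\bQ)=NS_{r+1}(Y;\bQ)\oplus H^m(X;\bQ)_Z$.
\end{theorem}

\noindent
Here ``very general'', shortened to ``general'' in \cite{DF3},
means outside a countable union of proper closed subsets.

The proof in \cite{DF3} uses the irreducibility theorem of
\cite{DF1}, the Lefschetz Theorem with Singularities, the
Decomposition Theorem, Deligne's Invariant Cycle Theorem and the
Hard Lefschetz Theorem. It also computes the integral homology of a
singular blowing-up, and runs several inductions on the dimension.
The later paper \cite{DF4} treats a variant by the same method, and
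we know of no other proof in this generality. None of these tools
is needed below. Besides the Bertini-type facts just recalled, we
use only elementary topology, the classical Lefschetz Hyperplane
Theorem, the Hodge decomposition, and basic properties of Chow
groups.

The argument has two independent parts. In Section 2 we let $X$
acquire a node at a general point of $Z_j$. The vanishing sphere
meets $Z_j$ once and misses the other components, and this gives
both (a) and the integral step. In Section 3 we take the class
$\alpha_1$ of an $r$-dimensional subvariety of $X$, together with
its conjugates $\alpha_1,\dots,\alpha_e$ over the parameter space,
and we consider
$$
\alpha_1\otimes\alpha_1+\dots+\alpha_e\otimes\alpha_e .
$$
Since the linear system separates the points of $Y\backslash Z$,
this tensor is a multiple of the diagonal, up to terms coming from
$Y$ and from $Z$. The hypothesis on the Hodge type forces the
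multiple to be zero. As a sum of squares of rational numbers
vanishes only if each term does, every $\alpha_i$ then comes from
$Y$ and $Z$.

Several ingredients are borrowed. The sphere is the usual one of
Picard-Lefschetz theory \cite{La}. Summing the conjugates of an
invariant cycle, as we do for (c), goes back to (\cite{Mo},
p.~242, Lemma 2), and is also used in \cite{DF3}. Lemma
\ref{generic} adapts to a base locus a known way of computing
cycles on a universal hypersurface and on its fibre square, which
is found in the work of Voisin \cite{Vo} and in the literature on
the generalized Franchetta conjecture (\cite{PSY}; \cite{FLV},
\S 2.1). Studying monodromy through the invariants of tensor powers
is the principle behind Katz's method of moments \cite{Ka}. What we
have not seen elsewhere is the use of the sum of squares in place
of irreducibility, and of the sphere to settle the integral step.

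\bigskip
\section{The group $H^m(Y;\bZ)+H^m(X;\bZ)_Z$.}

In this section $X$ is any smooth member of
$|H^0(Y,\ic_{Z,Y}(d))|$, with $d\geq\delta+1$. No assumption is
made on its Hodge structure.

\begin{notations}\label{notone}
(i) Put $S:=H^0(Y,\ic_{Z,Y}(d))$, viewed as an affine space, and
let $X_s$ be the zero scheme of $s\in S$. The sections defining a
smooth divisor form a nonempty Zariski open, hence connected,
subset $S^{\circ}\subset S$. By Ehresmann's Theorem the groups
$H^m(X_s;\bZ)$ form a local system on $S^{\circ}$. The classes
$[Z_i]$, and the restrictions of a fixed class on $Y$, are sections
of it.

\smallskip
(ii) The Lefschetz Hyperplane Theorem says that $H_i(Y,X;\bZ)=0$
for $i\leq m$ (\cite{Mi}, \S 7). By the Universal Coefficient
Theorem, $H^m(Y,X;\bZ)$ is then zero and $H^{m+1}(Y,X;\bZ)$ is
torsion-free. So $H^m(Y;\bZ)\to H^m(X;\bZ)$ is injective, and its
cokernel has no torsion.
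\end{notations}

\begin{lemma}\label{sphere}
For each $1\leq j\leq\rho$ there is a class
$\sigma_j\in H_m(X;\bZ)$ which maps to zero in $H_m(Y;\bZ)$, and
satisfies $\sigma_j\cdot[Z_j]=1$ and $\sigma_j\cdot[Z_i]=0$ for
$i\neq j$.
\end{lemma}

\begin{proof}
By Notations \ref{notone}, (i), these properties are preserved by
parallel transport in $S^{\circ}$. So it is enough to construct
such a class on one smooth member of the linear system.

Let $g\in S$ be an equation of $X$, and let $p\in Z_j$ be a smooth
point of $Z$. Trivialize $\oc_Y(1)$ near $p$. Since
$Z\subset X\subset Y$ are smooth at $p$, there are analytic
coordinates $z=(x_1,\dots,x_r,y_0,\dots,y_r)$ on a ball
$D\subset Y$ centered at $p$ in which
$$
g=y_0,\qquad \ic_{Z,Y}=(y_0,\dots,y_r).
$$
We may assume that $D$ meets no $Z_i$ with $i\neq j$.

As $\ic_{Z,Y}(\delta)$ is globally generated, it has global
sections $a_0,\dots,a_r$ whose linear parts at $p$ are
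$y_0,\dots,y_r$. As $\oc_Y(d-\delta)$ is very ample, it has global
sections $b_0,\dots,b_r$ vanishing at $p$ whose linear parts are
$y_0,x_1,\dots,x_r$. The section $f:=\sum a_ib_i\in S$ satisfies
$$
f=y_0^2+x_1y_1+\dots+x_ry_r+O(|z|^3).
$$
Since $g\in S^{\circ}$, we have $f-\epsilon g\in S^{\circ}$ for all
but finitely many $\epsilon\in\bC$.

Now we rescale. For small $\epsilon_0>0$ the function
$$
\Phi(z,\epsilon):=\epsilon^{-2}(f-\epsilon g)(\epsilon z)
=y_0^2-y_0+x_1y_1+\dots+x_ry_r+O(\epsilon)
$$
is holomorphic for $|z|<3$ and $|\epsilon|<\epsilon_0$, and
$\Phi(z,0)=0$ is a smooth affine quadric. Hence, after shrinking
$\epsilon_0$, the set
$$
M:=\{(z,\epsilon)\,:\,|z|<2,\ |\epsilon|<\epsilon_0,\
\Phi(z,\epsilon)=0\}
$$
is a complex manifold on which $\epsilon$ is a submersion. Call its
fibres $M_\epsilon$. Because $f$ and $g$ vanish on $Z$, the set
$P:=\{|z|<2,\ |\epsilon|<\epsilon_0,\ y_0=\dots=y_r=0\}$ is
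contained in $M$. It is a closed complex submanifold of real
codimension $m$, transverse to the fibres.

The fibre $M_0$ contains the $m$-sphere
$$
\Sigma:=\Big\{y_0\in\bR,\quad x_i=\overline{y}_i\ \ (1\leq i\leq
r),\quad
\big(y_0-\tfrac12\big)^2+\sum_{i=1}^r|y_i|^2=\tfrac14\Big\},
$$
on which $|z|^2=2y_0-y_0^2\leq 1$. This sphere meets $P$ only at
the origin. Its tangent space there is given by $y_0=0$ and
$x_i=\overline{y}_i$, so it contains no nonzero vector tangent to
$P$. Therefore $\Sigma\cdot P=1$ for a suitable orientation of
$\Sigma$.

Lift the vector field $\partial/\partial(\mathrm{Re}\,\epsilon)$ to
$M$. For small $\epsilon>0$ its flow carries the compact set
$\Sigma$ to a sphere $\Sigma_\epsilon\subset M_\epsilon$. By
homotopy invariance $\Sigma_\epsilon\cdot P=1$ in $M$, and so
$\Sigma_\epsilon\cdot(P\cap M_\epsilon)=1$ in $M_\epsilon$. The map
$z\mapsto\epsilon z$ identifies $M_\epsilon$ with an open subset of
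the smooth divisor $X_{f-\epsilon g}$, and $P\cap M_\epsilon$ with
the part of $Z_j$ in this open subset. Thus the image of
$\Sigma_\epsilon$ has intersection number $1$ with $Z_j$. It lies
in the ball $D$, so it misses the other $Z_i$ and is homologous to
zero in $Y$.
\end{proof}

\begin{proposition}\label{saturated}
The map
$$
H^m(Y;\bZ)\oplus\bZ^{\rho}\to H^m(X;\bZ),\qquad
(a,n_1,\dots,n_\rho)\mapsto a+\sum n_i[Z_i],
$$
is injective, and its cokernel has no torsion.
\end{proposition}

\begin{proof}
Suppose that $n\xi=a+\sum n_i[Z_i]$, with $\xi\in H^m(X;\bZ)$ and
$n\geq 1$. Evaluating on the class $\sigma_j$ of Lemma
\ref{sphere}, we find $n_j=n\,\xi(\sigma_j)$. When $\xi=0$ this
shows that all the $n_j$ vanish, and then so does $a$. This proves
injectivity. For arbitrary $\xi$ it gives
$$
n\Big(\xi-\sum\xi(\sigma_i)[Z_i]\Big)=a.
$$
So $\xi-\sum\xi(\sigma_i)[Z_i]$ belongs to $H^m(Y;\bZ)$, by
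Notations \ref{notone}, (ii).
\end{proof}

\bigskip
\section{The proof of Theorem \ref{main}.}

\begin{notations}\label{nottwo}
(i) Choose a countable field $k\subset\bC$ over which
$Y\subseteq\Ps^N$ and $Z$ are defined, and a basis of $S$ defined
over $k$. Let $t\in S$ be any point whose coordinates are
algebraically independent over $k$. This condition excludes only
countably many hypersurfaces of $S$, and it implies
$t\in S^{\circ}$. We will prove Theorem \ref{main} for $X:=X_t$.

\smallskip
(ii) Put
$$
H:=H^m(X;\bQ),\qquad H_Y:=H^m(Y;\bQ),\qquad H_Z:=H^m(X;\bQ)_Z.
$$
We view $H\otimes H$ as a K\"unneth summand of
$H^{2m}(X\times X;\bQ)$, and denote by $\pi\in H\otimes H$ the
component of the class of the diagonal $\Delta_X$. The diagonal
acts as the identity on cohomology. Hence, for
$\omega\in H\otimes\bC$, the contraction
$u\otimes v\mapsto(v\cdot\omega)\,u$ sends $\pi$ to $\omega$.

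\smallskip
(iii) For a variety $B$ over $S^{\circ}$, let
$\xc_B\subset B\times Y$ be the induced family of divisors. Put
$\xc^1_B:=\xc_B$ and $\xc_B^2:=\xc_B\times_B\xc_B$.

\smallskip
(iv) We write $A^i$ for Chow groups in codimension $i$, and we use
two basic facts about them (\cite{Fu}, Propositions 1.8 and 1.9).
Restriction to an open subset is surjective, and its kernel
consists of the classes of cycles supported on the complement.
Pull-back to the total space of a vector bundle is surjective.
\end{notations}

\begin{lemma}\label{generic}
Let $B\subseteq S^{\circ}$ be a Zariski open neighbourhood of $t$,
let $n\in\{1,2\}$, and let $\Gamma_t\in A^{nr}(X^n)$ be the
restriction of a class $\Gamma\in A^{nr}(\xc_B^n)$.

\smallskip
(a) If $n=1$, then $[\Gamma_t]\in NS_{r+1}(Y;\bQ)+H_Z$.

\smallskip
(b) If $n=2$, then the component of $[\Gamma_t]$ in $H\otimes H$
belongs to
$$
\bQ\,\pi+H_Y\otimes H_Y+H_Z\otimes H+H\otimes H_Z.
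$$
\end{lemma}

\begin{proof}
Let $\Omega\subseteq Y^n$ be the open set of $n$-tuples of distinct
points of $Y\backslash Z$. Given two distinct points
$p,q\in Y\backslash Z$, some $s\in S$ vanishes at $q$ and not at
$p$: multiply a section of $\ic_{Z,Y}(\delta)$ not vanishing at $p$
by a section of $\oc_Y(d-\delta)$ vanishing at $q$ and not at $p$.
So every point of $\Omega$ imposes $n$ independent linear
conditions on $S$, and
$$
E:=\{(s,p_1,\dots,p_n)\in S\times\Omega\,:\,s(p_i)=0\ \text{for
all}\ i\}
$$
is a vector bundle over $\Omega$. The set
$E_B:=E\cap(B\times\Omega)$ is open both in $E$ and in $\xc_B^n$.
By Notations \ref{nottwo}, (iv), each of the maps
$$
A^{nr}(Y^n)\to A^{nr}(\Omega)\to A^{nr}(E)\to A^{nr}(E_B)
$$
is surjective. Hence $\Gamma$ agrees on $E_B$ with the pull-back of
some $\gamma\in A^{nr}(Y^n)$. Restricting to the fibre over $t$, we
see that $\Gamma_t-\gamma_{|X^n}$ vanishes on $X^n\cap\Omega$. It
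is therefore represented by a cycle of dimension $nr$ supported on
$X^n\backslash\Omega$.

For $n=1$ this set is $Z$, and (a) follows. For $n=2$ it is
$$
\Delta_X\cup(Z\times X)\cup(X\times Z).
$$
We examine the components in $H\otimes H$. That of
$[\gamma_{|X^2}]$ lies in $H_Y\otimes H_Y$, by the K\"unneth
formula for $Y^2$. An $m$-cycle supported on $\Delta_X$ is a
multiple of $\Delta_X$. The class of an $m$-cycle supported on
$Z\times X$ comes from
$\bigoplus_iH_i(Z;\bQ)\otimes H_{2m-i}(X;\bQ)$. Since
$\dim Z\leq r$, the space $H_m(Z;\bQ)$ is spanned by the $[Z_j]$,
so the component of this class lies in $H_Z\otimes H$. The case of
$X\times Z$ is symmetric.
\end{proof}

The next lemma is the standard construction of the conjugates of a
subvariety.

\begin{lemma}\label{conjugates}
Let $C\subset X$ be a subvariety of dimension $r$. There are a
Zariski open neighbourhood $B\subseteq S^{\circ}$ of $t$ and
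classes $\alpha_1,\dots,\alpha_e\in NS_r(X;\bQ)$, with
$\alpha_1=[C]$, such that:

\smallskip
(a) $\sum\alpha_i$ and $\sum\alpha_i\otimes\alpha_i$ are the
cohomology classes of the restrictions to $X$ and $X^2$ of elements
of $A^r(\xc_B)$ and $A^{2r}(\xc_B^2)$ respectively;

\smallskip
(b) if $\alpha_1\in H_Y+H_Z$, then $\alpha_1=\dots=\alpha_e$.
\end{lemma}

\begin{proof}
The variety $C$ is defined over a subfield of $\bC$ which is
finitely generated over $k(t)$. Let $u$ be a transcendence basis of
this extension, and let $k'$ be the algebraic closure of $k(u)$ in
$\bC$. The coordinates of $t$ are still algebraically independent
over $k'$, so $k'(t)$ is the function field of $S$ over $k'$.
Moreover $C$ comes from a subvariety $C_F$ defined over a finite
extension $F\subset\bC$ of $k'(t)$.

Working over $k'$, let $B\subseteq S^{\circ}$ be a dense open
subset, $T$ the normalization of $B$ in $F$, and $\cc\subset\xc_T$
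the closure of $C_F$. After shrinking $B$, the finite map $T\to B$
is \'etale and $\cc\to T$ is flat. Now extend scalars to $\bC$.
Then $T$ remains connected, because $k'$ is algebraically closed,
and $t\in B$, because $t$ is generic over $k'$. The inclusion
$F\subset\bC$ defines a point $\tau_1\in T$ above $t$, and the
fibre $\cc_{\tau_1}$ is $C$. Let $\tau_1,\dots,\tau_e$ be all the
points above $t$. The fibres $\cc_{\tau_i}$ are subschemes of $X$
of pure dimension $r$, and we put $\alpha_i:=[\cc_{\tau_i}]$.

\smallskip
(a) Push forward the cycles of $\cc$ and $\cc\times_T\cc$ along the
finite \'etale maps $\xc_T\to\xc_B$ and $\xc_T^2\to\xc_B^2$. Both
schemes are flat over $T$, so the resulting cycles restrict over
$t$ to $\sum[\cc_{\tau_i}]$ and
$\sum[\cc_{\tau_i}\times\cc_{\tau_i}]$ (\cite{Fu}, Theorem 6.2 and
\S 10.1).

\smallskip
(b) The class $[\cc_\tau]$ is the restriction of the cohomology
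class of $\cc$ in $\xc_T$. So $\tau\mapsto[\cc_\tau]$ is a section
of the pull-back to $T$ of the local system $H^m(X_s;\bQ)$. By
Notations \ref{notone}, (i), so is $a+\sum q_j[Z_j]$, for fixed
$a\in H_Y$ and $q_j\in\bQ$. If these two sections agree at
$\tau_1$, then they agree on all of the connected space $T$. In
particular $\alpha_i=a+\sum q_j[Z_j]$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is contained in Proposition \ref{saturated}, which also
shows that the sums in (b) and (c) are direct. We prove (c), and
then deduce (b).

\smallskip
(c) The right-hand side is clearly contained in $NS_r(X;\bQ)$.
Conversely, let $C\subset X$ be a subvariety of dimension $r$, and
take $\alpha_1=[C],\alpha_2,\dots,\alpha_e$ as in Lemma
\ref{conjugates}. By Lemma \ref{generic}, (b), there is $c\in\bQ$
such that
\begin{equation}\label{key}
\sum_{i=1}^e\alpha_i\otimes\alpha_i-c\,\pi\ \in\
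H_Y\otimes H_Y+H_Z\otimes H+H\otimes H_Z.
\end{equation}

By hypothesis there is a nonzero class $\omega\in H\otimes\bC$,
orthogonal to $H_Y$, which is pure of a Hodge type other than
$(r,r)$. Algebraic classes have type $(r,r)$, so $\omega$ is
orthogonal also to $H_Z$ and to every $\alpha_i$. Applying the
contraction $u\otimes v\mapsto(v\cdot\omega)\,u$ to (\ref{key}), we
get
$$
c\,\omega\in H_Z\otimes\bC\subseteq H^{r,r}(X).
$$
Hence $c=0$.

Now let $\lambda:H\to\bQ$ be any linear form vanishing on
$H_Y+H_Z$. Applying $\lambda\otimes\lambda$ to (\ref{key}), we get
$$
\sum_{i=1}^e\lambda(\alpha_i)^2=0.
$$
So $\lambda(\alpha_1)=0$ for every such $\lambda$, that is,
$\alpha_1\in H_Y+H_Z$. By Lemma \ref{conjugates}, (b), all the
$\alpha_i$ are then equal to $[C]$, and Lemma \ref{generic}, (a),
gives
$$
[C]=\frac{1}{e}\sum_{i=1}^e\alpha_i\ \in\ NS_{r+1}(Y;\bQ)+H_Z.
$$

\smallskip
(b) Let $\xi\in NS_r(X;\bZ)$. By (c), the image of $\xi$ in the
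cokernel of the map of Proposition \ref{saturated} is a torsion
element, hence zero. So $\xi=a+\zeta$, with $a\in H^m(Y;\bZ)$ and
$\zeta\in H^m(X;\bZ)_Z$. Since $\xi$ and $\zeta$ belong to
$NS_r(X;\bZ)$, so does $a$. This proves one inclusion, and the
other is obvious.
\end{proof}

\begin{remark}
The inequality $d\geq\delta+1$ has been used twice: to prescribe
the quadratic part of $f$ in Lemma \ref{sphere}, and to separate
two points in Lemma \ref{generic}. The proof also makes ``very
general'' explicit. The theorem holds as soon as the coefficients
of the equation of $X$, in the basis of Notations \ref{nottwo},
(i), are algebraically independent over $k$.
\end{remark}

\end{document}
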